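# A short proof of Shlosman's dual Wulff theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shlosman showed that a dual Wulff construction gives the unique maximizer of an anisotropic surface integral among monotone hypersurfaces that cut off a given volume from an orthant. His proof reduces the problem to Wulff's theorem and Taylor's uniqueness theorem. We give a direct proof: integrate the inequality that defines the candidate surface, and exchange the order of integration. Uniqueness follows from the same computation. The proof covers every dimension, all competitors and the case of infinite volume. The integrand need not be concave or smooth.

## 1. The theorem

Fix $d\ge1$. Let $C=(0,\infty)^{d+1}$, and let $\Delta$ be the set of unit vectors in $\overline C$. Let $\eta:\Delta\to[0,\infty)$ be continuous, with $\eta(n)=0$ whenever some coordinate of $n$ is zero. We exclude the trivial case $\eta\equiv0$, and we extend $\eta$ to $\overline C$ by $\eta(tn)=t\eta(n)$ for $t\ge 0$.

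A surface $G\subset C$ is **admissible** if it has two properties.

1. It splits the orthant: $C\setminus G$ is the disjoint union of open sets $Q$ and $Q'$, each of which has boundary $G$ in $C$.
2. At $\mathcal H^d$-almost every $x\in G$, the set $Q$ has an outer unit normal $n_x$, and $n_x\in\Delta$.

Here $\mathcal H^d$ is surface (Hausdorff) measure. No further regularity is assumed. We work in the open orthant because pieces of a surface lying in the coordinate hyperplanes contribute nothing to the problem. Put
$$
\operatorname{vol}(G)=|Q|,\qquad 
\mathcal V_\eta(G)=\int_G\eta(n_x)\,d\mathcal H^d(x),
$$
and let $v_\eta$ be the supremum of $\mathcal V_\eta$ over admissible surfaces of volume $1$.

The dual Wulff construction is
$$
K_\eta=\{x\in\mathbb R^{d+1}: x\cdot n\ge\eta(n)\text{ for all }n\in\Delta\},
\qquad G_\eta=C\cap\partial K_\eta .
$$
Note that $G_{\lambda\eta}=\lambda G_\eta$ for $\lambda>0$. Let $A=|C\setminus K_\eta|$. We will see that $G_\eta$ is admissible and that $A>0$.

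**Theorem (Shlosman [9]).**

**(a)** *If $A<\infty$, then $\lambda_1G_\eta$, where $\lambda_1=A^{-1/(d+1)}$, is the unique maximizer of $\mathcal V_\eta$ among admissible surfaces of volume $1$. The maximum is $v_\eta=(d+1)A^{1/(d+1)}$.*

**(b)** *If $A=\infty$, then $v_\eta=\infty$.*

## 2. Previous work and what is new

**The original proof.** The only proof of this theorem that I know is Shlosman's [9]; the statement is repeated in his survey [10]. He truncates $K_\eta$, reflects it to obtain a symmetric convex body, and builds an auxiliary surface tension for which that body is the Wulff shape. He then applies Wulff's theorem, usually proved by the Brunn–Minkowski inequality, and Taylor's uniqueness theorem [11]. As written, the argument treats competitors that agree with the candidate outside a large ball. Part (b) is written out only for $d=1$.

**Related inequalities.** Reversed Brunn–Minkowski inequalities were proved by Khovanskii and Timorin [4], Milman and Rotem [6], and Schneider [8]. Schneider's reversed Minkowski inequality corresponds to the upper bound in (a) for convex competitors. Several results in this area have short proofs:

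- Fillastre [2] proves the reversed Brunn–Minkowski inequality for bounded coconvex bodies. He uses homogeneity to reduce it to a linear inequality that rests on Fubini's theorem. Our proof shares this strategy.
- Wang, Xu, Zhou and Zhu [12] prove that inequality for coconvex sets of finite volume, using radial sums.
- Lange and Peteranderl [5] give direct proofs of the Bahn–Ehrlich inequality, the analogue of (a) for Lorentzian area. They write the surface as a radial graph over the hyperboloid.

The first two arguments concern convex surfaces, and the third concerns one particular integrand.

**The Legendre transform.** It is classical that the Wulff construction is a Legendre transform; see [7, §1.4]. Kenyon, Okounkov and Sheffield [3, §6.1] observe that the Legendre dual of a surface tension solves the volume-constrained Euler–Lagrange equation. Their setting is a strictly convex surface tension on a bounded domain with prescribed boundary values. This observation is the starting point of our argument, which is a calibration in the usual sense.

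**What is new.** The contribution is the proof in Section 3, which gives the whole theorem and is simpler in three respects.

- It uses no geometric inequality and no convexity inequality for the volume, not even Hölder's. In Cartesian coordinates, unlike radial ones, volume is linear in the unknown function.
- Part (a) needs no truncation, approximation or estimate of boundary terms, although the surfaces may be unbounded. Every integrand is nonnegative, so Tonelli's theorem suffices.
- Uniqueness needs neither a separate theorem nor strict concavity. It comes from the almost everywhere differentiability of the candidate.

Besides Tonelli's theorem, Section 3 uses two textbook facts. First, a finite convex function on an open convex set is locally Lipschitz. Second, by Lebesgue's theorem, a nonincreasing $u:(0,\infty)\to[0,\infty)$ is differentiable almost everywhere and satisfies
$$
\int_s^\infty|u'(t)|\,dt\le u(s). \tag{1}
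$$
Equality holds in (1) if $u$ is locally Lipschitz and tends to $0$ at infinity.

## 3. The proof

### Coordinates

Write the points of $C$ as $(y,z)$, with $y\in P=(0,\infty)^d$ and $z>0$. Integrals without a stated domain are over $P$.

A **height function** is a function $f:P\to[0,\infty)$ that is nonincreasing in each variable and whose subgraph $Q_f=\{(y,z):0<z<f(y)\}$ is open. Its graph, including any vertical walls, is $G_f=C\cap\partial Q_f$. We write $\nabla f$ for the vector of ordinary partial derivatives, which exist almost everywhere. Put
$$
\sigma(p)=\eta(p,1),\qquad p\in[0,\infty)^d .
$$

**Lemma.** *Every $G_f$ is admissible, and every admissible surface of finite volume is some $G_f$. Moreover,*
$$
\operatorname{vol}(G_f)=\int f,\qquad \mathcal V_\eta(G_f)=\int\sigma(-\nabla f).
$$

For smooth graphs these identities are the calculus formula $n\,d\mathcal H^d=(-\nabla f,1)\,dy$ and Fubini's theorem. The routine verification of the lemma without smoothness is in Section 4.

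### The candidate

For $(y,z)\in C$, the constraints defining $K_\eta$ with $n_{d+1}=0$ hold automatically. The others read $z+p\cdot y\ge\sigma(p)$. Hence $C\setminus K_\eta=Q_g$, where
$$
g(y)=\max_{p\in[0,\infty)^d}\bigl(\sigma(p)-p\cdot y\bigr).
$$
The maximum exists because $p\cdot y\ge|p|\min_i y_i$, while $\sigma(p)=o(|p|)$ as $|p|\to\infty$ by the boundary condition on $\eta$.

The function $g$ is finite, convex and nonincreasing in each variable. Also $g\ge\sigma(0)=0$, and $g\not\equiv0$ because $\sigma\not\equiv0$. So $g$ is a locally Lipschitz height function, $G_\eta=G_g$, and $A=\int g>0$.

If $p$ attains the maximum at $y$, then $y$ minimizes $y'\mapsto g(y')+p\cdot y'$. This forces $p=-\nabla g(y)$ wherever the gradient exists. Thus for almost every $y$ and all $p\in[0,\infty)^d$,
$$
\sigma(p)\le g(y)+p\cdot y,\qquad\text{with equality if and only if }p=-\nabla g(y). \tag{2}
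$$

### Proof of (a)

Replacing $\eta$ by $\lambda_1\eta$ multiplies $\mathcal V_\eta$ by $\lambda_1$ and replaces $G_\eta$ by $\lambda_1G_\eta$. So we may assume $\int g=1$.

Let $f$ be a height function with $\int f=1$. For $i=1,\dots,d$, put
$$
T_if(y)=\int_0^\infty|\partial_if(y+te_i)|\,dt .
$$
By Tonelli's theorem, $\int T_if=\int y_i|\partial_if|$. By (1), $T_if\le f$. Integrating (2) with $p=-\nabla f(y)$ therefore gives
$$
\boxed{\;
\mathcal V_\eta(G_f)\;\le\;\int g+\sum_{i=1}^d\int T_if\;\le\;\int g+d\int f\;=\;d+1 .\;} \tag{3}
$$

*The bound is attained.* For $f=g$, the first inequality in (3) is an equality by (2). Being monotone and integrable, $g$ tends to $0$ along almost every ray in direction $e_i$. It is also locally Lipschitz, so $T_ig=g$ almost everywhere. Hence the second inequality is an equality too.

*The maximizer is unique.* Suppose $\mathcal V_\eta(G_f)=d+1$. Equality in the first inequality of (3) gives $\nabla f=\nabla g$ almost everywhere, by (2). Equality in the second gives $f=T_1f$ almost everywhere. Therefore
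$$
f=T_1f=T_1g=g\quad\text{almost everywhere.}
$$
Since $f$ is monotone and $g$ is continuous, $f=g$ everywhere. ∎

### Proof of (b)

For $0<\varepsilon<1$, define a height function by
$$
f(y)=g(y_1+\varepsilon,\dots,y_d+\varepsilon)\quad\text{on }(0,1/\varepsilon)^d,
\qquad f=0\quad\text{elsewhere.}
$$
Its integral $m$ is finite, and $m\to\int g=\infty$ as $\varepsilon\to0$.

The equality case of (2) gives $\sigma(-\nabla g)\ge g$ almost everywhere, so $\mathcal V_\eta(G_f)\ge m$. Dilate $G_f$ by the factor $m^{-1/(d+1)}$. The resulting surface has volume $1$, and so
$$
v_\eta\ge m^{-d/(d+1)}\,m=m^{1/(d+1)}\longrightarrow\infty. \qquad ∎
$$

## 4. Proof of the lemma

This section only translates between surfaces and functions. It uses two standard results from [1, Chapter 2]. One is Rademacher's theorem that Lipschitz functions are differentiable almost everywhere. The other is the area formula for the vertical projection of a Lipschitz hypersurface $G$: for Borel $\varphi\ge0$,
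$$
\int_G\varphi\,|n_{d+1}|\,d\mathcal H^d=\int_{\mathbb R^d}\ \sum_{z:\,(y,z)\in G}\varphi(y,z)\,dy. \tag{4}
$$

"Outer normal $n$ at $x$" has its usual meaning. For every $\delta>0$ and all sufficiently small $h\ne0$, we have $x+h\in Q$ if $h\cdot n\le-\delta|h|$, and $x+h\in Q'$ if $h\cdot n\ge\delta|h|$.

**Admissible surfaces of finite volume are graphs.** Let $x\in Q$ and $x'\in C$, with $v=x-x'\in C$. Suppose $x'\notin Q$. Then $x'\in\overline{Q'}$, so there is an open ball $B\subset Q'$ with $B+v\subset Q$.

For each $a\in B$, the last point of the segment $[a,a+v]$ outside $Q$ lies in $G$. This point has no outer normal in $\Delta$, because $v\cdot n>0$ for all $n\in\Delta$. Such points form an $\mathcal H^d$-null set. Yet their projection to $v^\perp$ contains the projection of $B$, a contradiction.

So $x'\in Q$. Since $Q$ is open, the same follows for every $x'\in C$ with $x'\le x$ coordinatewise. Hence $Q=Q_f$, where $f(y)$ is the length of the section of $Q$ above $y$. This function is nonincreasing in each variable, and it is finite because $y_1\cdots y_d\,f(y)\le|Q|$.

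**Graphs are admissible.** Let $f$ be a height function, and put $Q=Q_f$ and $Q'=C\setminus\overline Q$. By monotonicity, every $x\in G_f$ satisfies
$$
(x-C)\cap C\subset Q,\qquad x+C\subset Q'.
$$
So $G_f$ is the common boundary of $Q$ and $Q'$ in $C$. This two-sided cone condition also makes $G_f$ locally a Lipschitz graph in the direction $(1,\dots,1)$, with $Q$ below it and $Q'$ above it. By Rademacher's theorem the outer normal exists almost everywhere. It lies in $\Delta$ because $x+C\subset Q'$.

**The two identities.** The volume identity is Fubini's theorem. For the other, let $G^+$ be the set of points of $G_f$ where the normal exists and $n_{d+1}>0$. The rest of $G_f$ contributes nothing to $\mathcal V_\eta$, since $\eta(n)=0$ when $n_{d+1}=0$. By (4), it also projects to a null subset of $P$.

At a point $(y,z)\in G^+$, the definition of the normal says that $z=f(y)$, that $f$ is differentiable at $y$, and that $n=n_{d+1}(-\nabla f(y),1)$. Thus $G^+$ projects injectively onto almost all of $\{f>0\}$, and $\eta(n)=n_{d+1}\,\sigma(-\nabla f(y))$ on $G^+$. By (4),
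$$
\mathcal V_\eta(G_f)=\int_{\{f>0\}}\sigma(-\nabla f).
$$
On $\{f=0\}$ the gradient vanishes wherever it exists, and $\sigma(0)=0$. So the integral may be taken over all of $P$. ∎

## 5. Remarks

**Orientation.** The condition $n_x\in\Delta$ must refer to the outer normal, as is implicit in the word "monotone" in [9]. If either sign were allowed, a polygonal curve could wind back and forth in a small disc and make $\mathcal V_\eta$ arbitrarily large.

**Surfaces that avoid the coordinate hyperplanes.** Our competitors in (b), like those in [9], reach $\partial C$. This can be avoided. Before dilating, replace $f$ by
$$
f(y)+\delta\prod_{i=1}^d y_i^{-1/2}e^{-y_i},\qquad \delta>0.
$$
The closure of the new graph is disjoint from $\partial C$. As $\delta\to0$, its volume tends to $m$, and the lower limit of $\mathcal V_\eta$ is at least $m$ by Fatou's lemma. So (b) also holds in this smaller class.

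**Young diagrams.** For $d=1$, the entropy of lattice staircases per unit horizontal length is
$$
\sigma(p)=(1+p)\log(1+p)-p\log p .
$$
The maximum defining $g$ is attained at $p=1/(e^y-1)$. This gives $g(y)=-\log(1-e^{-y})$ and $A=\pi^2/6$. The maximizer is therefore Vershik's curve
$$
e^{-\pi y/\sqrt6}+e^{-\pi z/\sqrt6}=1 .
$$
The maximum is $v_\eta=2\sqrt A=\pi\sqrt{2/3}$, the constant in the exponent of the Hardy–Ramanujan formula.

## References

1. L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
2. F. Fillastre, *A short elementary proof of reversed Brunn–Minkowski inequality for coconvex bodies*, arXiv:1711.04272.
3. R. Kenyon, A. Okounkov and S. Sheffield, *Dimers and amoebae*, Ann. of Math. 163 (2006); arXiv:math-ph/0311005.
4. A. Khovanskii and V. Timorin, *On the theory of coconvex bodies*, Discrete Comput. Geom. 52 (2014); arXiv:1308.1781.
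5. C. Lange and J. W. Peteranderl, *Quantitative Lorentzian isoperimetric inequalities in conical Minkowski spacetimes*, arXiv:2510.26755.
6. E. Milman and L. Rotem, *Complemented Brunn–Minkowski inequalities and isoperimetry for homogeneous and non-homogeneous measures*, Adv. Math. 262 (2014).
7. S. Miracle-Solé, *Interfaces*, arXiv:1206.4041.
8. R. Schneider, *A Brunn–Minkowski theory for coconvex sets of finite volume*, Adv. Math. 332 (2018); arXiv:1706.03573.
9. S. Shlosman, *Geometric variational problems of statistical mechanics and of combinatorics*, J. Math. Phys. 41 (2000).
10. S. Shlosman, *The Wulff construction in statistical mechanics and combinatorics*, Russian Math. Surveys 56 (2001), 709–738; arXiv:math-ph/0010039.
11. J. E. Taylor, *Unique structure of solutions to a class of nonelliptic variational problems*, Proc. Sympos. Pure Math. 27 (1975), 419–427.
12. X. Wang, W. Xu, J. Zhou and B. Zhu, *Asymptotic theory of $C$-pseudo-cones*, arXiv:2410.14962.
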